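\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\SSS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1}: #2.\par\nopagebreak}

\numberwithin{equation}{section}

\title[Completeness of the fundamental span]
{A short proof that the fundamental span determines a surface in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Paolini and Wang proved that a closed connected oriented surface in
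$\sphere$ is determined, up to ambient isotopy, by its fundamental span.
We give a short proof that assumes neither Waldhausen's rigidity theorem nor its
extensions, and uses no prime decomposition of manifolds or of groups.
It rests on the observation that the submanifolds of $\sphere$ with connected
boundary form a class closed under cutting, within which a simple induction is
available.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot in $\sphere$ can be recovered from its group once a positively oriented
meridian and longitude have been marked in it; this follows from Waldhausen's
rigidity theorem \cite[Theorem 6.1]{Wal}. Bellettini, Paolini and Wang
\cite{BPW1} extended this fact to closed connected oriented surfaces of any
genus. Such a surface $\Sigma$ splits $\sphere$ into an inside $E$ and an outside
$F$. They call $(E,\Sigma,F)$ a connected scene, and attach to it the
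\emph{fundamental span}
\[
\pi_1(E)\longleftarrow\pi_1(\Sigma)\longrightarrow\pi_1(F),
\]
equipped with the intersection form of $\Sigma$. Their main theorem
\cite[Theorem 3.2]{BPW1} says that this is a complete invariant. Our aim is to
give a simpler proof of it (Theorem \ref{teo:complete}).

The difficulty is to extend a diffeomorphism between two surfaces over their
insides and outsides. Waldhausen's theorem asks for incompressible boundary,
whereas a surface of positive genus in $\sphere$ always compresses to some side.
In \cite{BPW1} each side is therefore split into $\partial$-prime factors by
Suzuki's theorem \cite{Suz}. The factors are matched using the uniqueness of free
product decompositions and the Kurosh subgroup theorem, and Waldhausen's theorem
is applied to those that are not solid tori. Alternatively, one can quote the
extensions of Waldhausen's theorem by Evans \cite{Eva}, Tucker \cite{Tuc} and
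Swarup \cite{Swa}, as is done in \cite{BPW2} for surfaces that need not be
connected. The extension problem is then solved inside the quoted results. Both
routes depend on the rigidity theory of general Haken manifolds.

Here the extension problem is solved directly (Proposition \ref{prop:extension}).
We call a compact connected $3$-submanifold of $\sphere$ with connected boundary
a \emph{region}, and observe that cutting a region along a surface with boundary
produces regions again (Lemma \ref{lem:pieces}). This shortens the argument in
three places. The pieces are automatically irreducible. Repeated cutting gives
nested connected surfaces in $\sphere$, so that termination takes a few lines and
needs neither $\partial$-incompressible surfaces nor a complexity for handle
decompositions (Lemma \ref{lem:induction}). Finally, the pieces of two regions are
matched simply by matching their boundaries. The same induction gives
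asphericity, so the sphere theorem is not needed either.

Several ideas in the proof are classical. The plan of cutting the target of a map,
pulling the cut back and inducting is Waldhausen's \cite{Wal}; see also
\cite[Chapter 13]{Hem} and \cite{Lac}, where disks are likewise allowed among the
cuts. The surgery on maps in Section \ref{sec:extension} is a standard technique
associated with Stallings (compare \cite[Lemma 6.5]{Hem}). Stopping the cutting
process by a finiteness theorem is Haken's idea, and it is well known that a
hierarchy implies asphericity. Proposition \ref{prop:extension} is not new as a
statement, being covered by the extensions mentioned above. Our contribution is
to carry out the whole argument within the class of regions, where it becomes
short enough to be given in full.

Section \ref{sec:cuts} lists the classical results we assume and establishes the
induction principle. Section \ref{sec:extension} solves the extension problem,
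and Section \ref{sec:span} deduces the theorem.

\section{Scenes and cuts}\label{sec:cuts}

Manifolds are smooth and compact, maps are continuous, and $3$-dimensional
submanifolds of $\sphere$ carry its orientation. As usual, corners created by
cutting are rounded, and diffeomorphisms are made products on collars before
being glued.

\begin{definition}[\textbf{Region, connected scene}]
A \emph{region} is a connected $3$-dimensional submanifold $N\subset\sphere$ whose
boundary is nonempty and connected; its \emph{genus} is that of $\partial N$.
A \emph{connected scene} is a triplet $\SSS=(E,\Sigma,F)$ in which $E$ is a
region, $\Sigma$ is its oriented boundary, and $F$ is the region
$\overline{\sphere\setminus E}$. Two connected scenes are \emph{equivalent} if an
ambient isotopy of $\sphere$ carries one inside onto the other.
\end{definition}

\begin{definition}[\textbf{Admissible map}]
A map $f:M\to N$ between connected manifolds with nonempty boundary is
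\emph{admissible} if it is $\pi_1$-injective and restricts to a diffeomorphism
$\partial M\to\partial N$.
\end{definition}

Besides basic algebraic and differential topology, we use the following results.

\begin{itemize}
\item[(A)] \emph{Alexander's theorem} \cite[Theorem 1.1]{Hat3}.
A smooth $2$-sphere in $\sphere$ bounds a ball on each side.

\item[(L)] \emph{The loop theorem} \cite[Theorem 3.1, Corollary 3.3]{Hat3}.
Let $T$ be the boundary of a $3$-manifold $M$, or a properly embedded two-sided
surface in $M$. If some component of $T$ is not $\pi_1$-injective, then $T$ has a
\emph{compressing disk}: an embedded disk $D\subset M$ such that
$D\cap T=\partial D$ and $\partial D$ bounds no disk in $T$.

\item[(K)] \emph{Kneser--Haken finiteness} \cite{Hak},
\cite[Proposition 1.7]{Hat3}.
In the interior of a given irreducible orientable $3$-manifold, any sufficiently
large family of disjoint, closed, connected, two-sided, $\pi_1$-injective surfaces
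of positive genus contains two that cobound a product.

\item[(N)] \emph{Nielsen's theorem on surfaces.}
Any isomorphism between the fundamental groups of two based closed connected
orientable surfaces is induced by a based diffeomorphism
(\cite[Theorem 8.1]{FM}; inner automorphisms come from pushing the base point).
An admissible map between orientable surfaces is homotopic, relative to the
boundary, to a diffeomorphism \cite[Lemma 1.4.3]{Wal}, \cite[Theorem 13.1]{Hem}.

\item[(S)] \emph{The theorems of Smale and Cerf} \cite{Sma}, \cite{Cer}.
Every diffeomorphism of $\mathbb S^2$ extends over the $3$-ball, and every
orientation-preserving diffeomorphism of $\sphere$ is isotopic to the identity.
\end{itemize}

To \emph{compress} $T$ along a compressing disk $D$ is to replace an annular
neighborhood of $\partial D$ in $T$ by two parallel copies of $D$. This raises
$\chi(T)$ by $2$. If it splits a component in two, neither part is a sphere, so
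each part has $\chi\le1$.

\begin{definition}[\textbf{Cut, piece}]
A \emph{cut} of a region $N$ is a connected, two-sided, properly embedded,
$\pi_1$-injective surface $S\subset N$ with $\partial S\neq\emptyset$. Its
\emph{pieces} are the one or two components of $N\setminus(S\times(-1,1))$, where
$S\times[-1,1]$ is a bicollar of $S$.
\end{definition}

By van Kampen's theorem, a cut expresses $\pi_1(N)$ as an amalgamated product or
an HNN extension, so its pieces are $\pi_1$-injective in $N$.

\begin{lemma}[\textbf{Pieces are regions}]\label{lem:pieces}
Every region $N$ is irreducible, and the pieces of any cut of $N$ are regions.
\end{lemma}

\begin{proof}
Since $\partial N$ is connected, so is $\sphere\setminus N$. A sphere in the
interior of $N$ bounds two balls by (A). One of them contains
$\sphere\setminus N$, so the other lies in $N$.

Let $N'$ be a piece of a cut $S$. Its complement in $\sphere$ consists of
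$\sphere\setminus N$, the slab $S\times(-1,1)$, and possibly a second piece
adjoining the slab. The slab reaches $\partial N$, so this complement is
connected. If $\partial N'$ had two components, we could join them both through
$N'$ and through its complement. This would give a loop crossing a closed surface
in $\sphere$ exactly once, which is impossible.
\end{proof}

\begin{lemma}[\textbf{Nonseparating cuts}]\label{lem:nonseparating}
A region $N$ of genus $g>0$ has a nonseparating cut.
\end{lemma}

\begin{proof}
From $1-b_1(N)+b_2(N)=\chi(N)=1-g$ we get $b_1(N)>0$, so some smooth map
$N\to\mathbb S^1$ is nonzero on $H_1$. A generic fiber has nonzero intersection
number with some loop, and hence has a nonseparating component.

Thus $N$ contains connected, two-sided, properly embedded, nonseparating
surfaces. All of them have boundary, because closed surfaces separate $\sphere$.
Choose one, $S$, of largest Euler characteristic, and a loop $\gamma$ crossing it
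once. If $S$ could be compressed, the result would have the same class in
$H_2(N,\partial N;\mathbb Z/2)$, so one of its components would cross $\gamma$ an
odd number of times. That component would be nonseparating, with
$\chi\geq\chi(S)+1$. Therefore $S$ has no compressing disk, and it is a cut
by (L).
\end{proof}

\begin{lemma}[\textbf{Induction over regions}]\label{lem:induction}
Consider a property of regions that is invariant under diffeomorphism. Suppose
that it holds for balls, and that it holds for a region whenever it holds for the
pieces of some cut of that region. Then it holds for all regions.
\end{lemma}

\begin{proof}
Call a region \emph{bad} if the property fails for it. A bad region has positive
genus by (A), and each of its cuts has a bad piece. Suppose $N_0$ is bad.

Given a bad region $N_i$, cut it along a nonseparating cut $S_i$. Then cut along
compressing disks of the boundary for as long as possible, keeping a bad piece
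each time. Each such disk lowers the genus, so the process stops. Removing a
collar of the boundary, we obtain a bad region $N_{i+1}$ in the interior of $N_i$.
It is $\pi_1$-injective in $N_i$, and by (L) its boundary is $\pi_1$-injective in
it. A loop $\gamma_i$ crossing $S_i$ once cannot be homotoped within $N_i$ into
$N_{i+1}$, since $N_{i+1}$ misses $S_i$.

The surfaces $\partial N_1,\partial N_2,\dots$ are disjoint, connected, of positive
genus and $\pi_1$-injective in $N_0$. By (K), two of them, $\partial N_i$ and
$\partial N_j$ with $i<j$, cobound a product. These two surfaces divide $\sphere$
into three parts, of which only $\overline{N_i\setminus N_j}$ is bounded by both,
so this part is the product. Hence $N_i$ deformation retracts onto
$N_j\subset N_{i+1}$, contrary to the existence of $\gamma_i$.
\end{proof}

\begin{corollary}[\textbf{Asphericity}]\label{cor:aspherical}
Every region is aspherical.
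\end{corollary}

\begin{proof}
Balls and cuts are aspherical, and gluing aspherical spaces along a
$\pi_1$-injective aspherical subspace gives an aspherical space
\cite[Theorem 1B.11]{HatAT}. Apply Lemma \ref{lem:induction}.
\end{proof}

\section{Extension of boundary diffeomorphisms}\label{sec:extension}

\begin{proposition}[\textbf{Extension}]\label{prop:extension}
An admissible map $f:M\to N$ between regions is homotopic, relative to
$\partial M$, to a diffeomorphism.
\end{proposition}

\begin{proof}
We regard the assertion, for all $M$ and $f$, as a property of $N$, and apply
Lemma \ref{lem:induction}. All homotopies of $f$ will be relative to $\partial M$.

If $N$ is a ball, then so is $M$ by (A). By (S), $f|_{\partial M}$ extends to a
diffeomorphism, which is homotopic to $f$ because $N$ is contractible.

Now let $S$ be a cut of $N$ whose pieces have the property, and fix a bicollar
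$S\times[-1,1]$. Homotope $f$ to be a product on collars of the boundaries, to
send interior to interior, and to be smooth and transverse to $S$. Then
$T=f^{-1}(S)$ is a properly embedded two-sided surface, and $f$ maps $\partial T$
diffeomorphically onto $\partial S$. After a further homotopy near $T$, there is a
bicollar $T\times[-\eps,\eps]$ such that
\begin{equation}\label{eq:product}
f^{-1}(S)=T,\qquad f(x,t)=(f(x),t)\quad\text{for }x\in T,\ |t|\le\eps .
\end{equation}
We maintain \eqref{eq:product} throughout, decreasing $\eps$ when necessary.

\step{1}{Changing $T$ inside a ball}
Let $B$ be a ball in the interior of $M$ whose boundary meets the bicollar of $T$
in $C\times[-\eps,\eps]$, where $C=T\cap\partial B$ is a possibly empty union of
circles. Let $\Delta\subset B$ be a union of disjoint proper disks with
$\partial\Delta=C$, with a bicollar continuing that of $T\setminus B$. We claim that
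a homotopy of $f$ supported in $B$ replaces $T\cap B$ by $\Delta$.

Each circle of $C$ is null-homotopic in $M$, so its image is null-homotopic in
$N$, and hence in $S$. Extend $f|_C$ to a map $\Delta\to S$, and extend this to
$\Delta\times[-\eps,\eps]$ by the formula in \eqref{eq:product}. What remains of
$B$ is a union of balls, whose boundaries are now mapped to $N\setminus S$. The
components of $N\setminus S$ are homotopy equivalent to the pieces, so they have
$\pi_2=0$ by Corollary \ref{cor:aspherical}. The map therefore extends over these
balls with values in $N\setminus S$. The new and old maps on $B$ are homotopic
relative to $\partial B$, since $\pi_3(N)=0$. This proves the claim.

\step{2}{Making $T$ a cut}
If $T$ has a compressing disk, apply Step 1 to a regular neighborhood of it. This
compresses $T$, and lowers the nonnegative integer $\sum_k(2-\chi(T_k))^2$, where
$T_k$ runs over the components of $T$. Indeed, one of the numbers $2-\chi(T_k)$
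either drops by $2$ or is split into two positive summands. So by (L) we may
assume that every component of $T$ is $\pi_1$-injective in $M$. As $f$ is
$\pi_1$-injective, so is each restriction $f:T_k\to S$.

The group $\pi_1(S)$ is free, so any closed component of $T$ is a sphere. It bounds
a ball in $M$ by Lemma \ref{lem:pieces}. Step 1, applied to a slightly larger ball
with $C=\emptyset$, deletes this sphere and all components inside it. We may thus
assume that every $T_k$ has boundary.

Now $f(\partial T_k)$ is a nonempty union of components of $\partial S$, and it is
null-homologous modulo $2$ in $S$. Since $S$ is connected, it must be the whole of
$\partial S$. Hence $\partial T_k=\partial T$ for every $k$. It follows that $T$ is
connected, so it is a cut of $M$, and $f|_T:T\to S$ is admissible.

\step{3}{Passing to the pieces}
By (N) there is a homotopy $g_s$, relative to $\partial T$, from $g_0=f|_T$ to a
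diffeomorphism $g_1:T\to S$. Extend it to a homotopy of $f$ by
$(x,t)\mapsto(g_{s\rho(t)}(x),t)$, where $\rho:[-\eps,\eps]\to[0,1]$ equals $1$ near
$0$ and $0$ near $\pm\eps$. Decrease $\eps$ so that $\rho=1$ on $[-\eps,\eps]$ and,
using compactness, so that
\[
f^{-1}(S\times[-\eps,\eps])=T\times[-\eps,\eps].
\]
Then $f$ is a diffeomorphism between these two slabs.

Use these slabs to form the pieces of $M$ and $N$. The map $f$ sends pieces into
pieces, and sends the union of their boundaries in $M$ diffeomorphically onto the
union of their boundaries in $N$. By Lemma \ref{lem:pieces}, each piece has exactly
one boundary component. So the pieces correspond bijectively, and for
corresponding pieces $M'$ and $N'$ the map $f:M'\to N'$ is a diffeomorphism on the
boundary. It is also $\pi_1$-injective, because $M'\hookrightarrow M\to N$ is. By
the hypothesis on $N'$, it is homotopic relative to $\partial M'$ to a
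diffeomorphism. These diffeomorphisms and the one between the slabs glue to the
required diffeomorphism $M\to N$.
\end{proof}

\section{Completeness of the fundamental span}\label{sec:span}

\begin{definition}[\textbf{Fundamental span} \cite{BPW1}]
Let $\SSS=(E,\Sigma,F)$ be a connected scene and $\ast\in\Sigma$. Its
\emph{fundamental span} consists of the homomorphisms
\[
\pi_1(E,\ast)\xleftarrow{\ i_{E\ast}\ }\pi_1(\Sigma,\ast)
\xrightarrow{\ i_{F\ast}\ }\pi_1(F,\ast)
\]
induced by inclusion, together with the intersection form $d$ on
$H_1(\Sigma;\mathbb Z)$. An \emph{equivalence} with the span of
$\SSS'=(E',\Sigma',F')$, based at $\ast'$, is a triplet
$(\phi_E,\phi_\Sigma,\phi_F)$ of isomorphisms between corresponding groups such
that $\phi_\Sigma$ carries $d$ to $d'$ and
\begin{equation}\label{eq:commute}
\phi_E\circ i_{E\ast}=i_{E'\ast}\circ\phi_\Sigma,\qquad
\phi_F\circ i_{F\ast}=i_{F'\ast}\circ\phi_\Sigma .
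\end{equation}
\end{definition}

Moving the base point along a path in $\Sigma$ gives an equivalent span, and
equivalent scenes plainly have equivalent spans. We now prove the converse.

\begin{theorem}[\textbf{Complete invariant}]\label{teo:complete}
Connected scenes $\SSS$ and $\SSS'$ with equivalent fundamental spans are
equivalent. More precisely, every equivalence $(\phi_E,\phi_\Sigma,\phi_F)$ is
induced by a diffeomorphism of $\sphere$ that is isotopic to the identity and
carries $(E,\Sigma,F,\ast)$ to $(E',\Sigma',F',\ast')$.
\end{theorem}

\begin{proof}
We build the diffeomorphism first on the surface and then on its two sides.

\step{1}{The surface}
By (N), $\phi_\Sigma$ is induced by a diffeomorphism
$h:(\Sigma,\ast)\to(\Sigma',\ast')$. In genus $0$ we choose $h$ to preserve
orientation. In positive genus it does so automatically, because $d\neq0$ and
\[
d(a,b)=d'(h_\ast a,h_\ast b)=\deg(h)\,d(a,b)
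\qquad\text{for all }a,b\in H_1(\Sigma;\mathbb Z).
\]

\step{2}{Admissible maps on the two sides}
We extend $h$ to a map $f_E:E\to E'$ inducing $\phi_E$. Triangulate $E$ with $\ast$
as a vertex. For each vertex $v$ choose an edge path $p_v$ from $\ast$ to $v$,
lying in $\Sigma$ if $v\in\Sigma$, and constant if $v=\ast$. Let $q_v=h\circ p_v$
if $v\in\Sigma$, and let $q_v$ be the constant path at $\ast'$ otherwise. Send $v$
to the endpoint of $q_v$. Send each edge $e\not\subset\Sigma$, from $v$ to $w$, to a
path $f_E(e)$ such that
\[
[\,q_v\cdot f_E(e)\cdot q_w^{-1}\,]=\phi_E[\,p_v\cdot e\cdot p_w^{-1}\,].
\]
By \eqref{eq:commute}, the same identity holds for the edges in $\Sigma$, where
$f_E=h$. Multiplying these identities gives $[f_E\circ\gamma]=\phi_E[\gamma]$ for
every edge loop $\gamma$ at $\ast$. In particular, boundaries of triangles go to
null-homotopic loops, so $f_E$ extends over the remaining triangles. It extends
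over the tetrahedra because $\pi_2(E')=0$, by Corollary \ref{cor:aspherical}. The
resulting map induces $\phi_E$ and equals $h$ on $\Sigma$, so it is admissible.
The same construction gives an admissible map $f_F:F\to F'$ that extends $h$ and
induces $\phi_F$.

\step{3}{Gluing}
By Proposition \ref{prop:extension}, $f_E$ and $f_F$ are homotopic, relative to
$\Sigma$, to diffeomorphisms. These glue to a diffeomorphism of $\sphere$ inducing
$(\phi_E,\phi_\Sigma,\phi_F)$. It carries $E$ to $E'$ and respects the orientations
of their boundaries, so it preserves the orientation of $\sphere$. By (S), it is
isotopic to the identity.
\end{proof}

\begin{remark}
As noted in \cite{BPW1}, the scenes are still equivalent if \eqref{eq:commute}
holds only up to inner automorphisms, since these can be absorbed into $\phi_E$
and $\phi_F$. The intersection form serves only to orient $h$; without it, the same
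proof determines the scene up to mirror image.
\end{remark}

\end{document}
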